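\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ex}[1]{\mathbb{E}[#1]}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{A Simpler and Faster Approximation Scheme\\ for Sequential Hiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sequential hiring problem, a firm adaptively makes up to $T$ offers in order to fill $k$ positions from a pool of $n$ applicants, whose values and acceptance probabilities are known. Segev and Stein (2026) proved that a $(1-\eps)$-approximate policy can be computed in $n^{O(1)} \cdot T^{2^{\tilde{O}(1/\eps^2)}}$ time. We give a short, self-contained proof of their theorem, which also lowers the running time to $n^{O(1)} \cdot T^{\tilde{O}(1/\eps^2)}$.

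The algorithm groups applicants by acceptance probability, sorts each group, cuts it into batches, and solves one dynamic program. It does not alter the instance or enumerate decision trees, and it treats all values of $k$ alike. The analysis consists of three short simulation arguments and needs no tool beyond Markov's inequality.
\end{abstract}

\section{Introduction} \label{sec:intro}

A firm that recruits against a deadline has two scarce resources: every offer takes time, and every accepted offer takes a position. The best applicant to approach next depends on how much is left of each, and on who is still available. The sequential hiring problem of \citet*{PGR19} isolates this trade-off. Its natural dynamic program has exponentially many states, yet \citet{SS26} showed that it admits a polynomial-time approximation scheme (PTAS). The purpose of this paper is to give an elementary proof of that result.

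Section~\ref{subsec:model} defines the model, and Section~\ref{subsec:existing} reviews what is known about it. Section~\ref{subsec:contributions} states our result and describes its proof, and Section~\ref{subsec:related} credits the ideas we borrow.

\subsection{Model description} \label{subsec:model}

An instance consists of $k$ identical positions, $T$ stages, and $n$ applicants. Applicant $i \in [n]$ has a value $v_i \geq 0$ and a random response $X_i \in \{0,1\}$, with $\Pr[X_i = 1] = p_i$. The responses are independent. In each stage, the firm may \emph{approach} one new applicant $i$ with an offer, thereby learning $X_i$. If $X_i = 1$, she is irrevocably hired and the firm earns $v_i$. As there can be no more hires than offers and no more offers than applicants, we assume that $1 \leq k \leq T \leq n$.

\paragraph{Hiring policies.}
A \emph{$(\kappa,\tau)$-policy} chooses each offer based on the responses seen so far, makes at most $\tau$ offers, and makes an offer only while it has hired fewer than $\kappa$ applicants. It may toss private coins and may stop early. We write $\cR(\cH)$ for the expected total value of the applicants hired by a policy $\cH$, and $\opt(\kappa,\tau)$ for the maximum of $\cR(\cH)$ over all $(\kappa,\tau)$-policies. By backward induction, this maximum is attained by a deterministic policy that never stops early and looks only at the current stage, the number of open positions, and the set of available applicants. Our benchmark is therefore the same as that of \citet{SS26}.

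\paragraph{Objective.}
We wish to compute a $(k,T)$-policy whose expected reward is close to $\opt = \opt(k,T)$.

\subsection{Existing results and open questions} \label{subsec:existing}

\paragraph{Constant-factor guarantees.}
\citet{PGR19} obtained a $\frac{1}{2}$-approximation by dynamic programming. \citet{EM24} improved this ratio to $1 - e^{-k}k^k/k!$ by rounding a linear program.

\paragraph{Approximation schemes.}
The work closest to ours is that of \citet{SS26}, whose main theorem is a $(1-\eps)$-approximation in $n^{O(1)} \cdot T^{2^{\tilde{O}(1/\eps^2)}}$ time. For $k \geq 1/\eps^2$, they invoke the algorithm of Epstein and Ma. For smaller $k$, they round the instance and use canonical forms of decision trees to move between the rounded and original instances. They then compress an optimal tree into a constant number of blocks, and rebuild the compressed tree by recursively guessing the contribution of every probability class to every block.

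A second route to a PTAS goes through the framework of \citet*{FLX18} for stochastic dynamic programs with a monotone state of constant range. When $k$ is constant, the number of hires is such a state, as in their treatment of the committed ProbeTop-$k$ problem. Their proof also compresses an optimal tree into blocks, after which it enumerates tree topologies and block signatures. Large values of $k$ again need a separate algorithm.

\paragraph{Open questions.}
These results suggest two questions. Can the compression and reconstruction of decision trees be avoided, together with the case distinction on $k$? Can the exponent of $T$ be made polynomial in $1/\eps$?

\subsection{Main contributions and technical highlights} \label{subsec:contributions}

\paragraph{Approximation scheme.}
We answer both questions affirmatively.

\begin{theorem} \label{thm:main}
For every $\eps \in (0,\frac12]$, a deterministic $(k,T)$-policy with expected reward at least $(1-\eps) \cdot \opt$ can be computed in $n^{O(1)} \cdot (2T/k)^{O(\eps^{-2}\log(1/\eps))}$ time.
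\end{theorem}

When $T \geq 2$, we have $2T/k \leq T^2$, so the running time is $n^{O(1)} \cdot T^{\tilde{O}(1/\eps^2)}$. When $T=1$, it is optimal to approach an applicant who maximizes $p_iv_i$. Thus, Theorem~\ref{thm:main} implies Theorem~1.1 of \citet{SS26}. The policy is returned as a lookup table of polynomial size. We neither use nor reprove their structural result on trees with a constant number of blocks.

\paragraph{Batches fixed in advance.}
In expectation, an offer to applicant $i$ consumes a $p_i/k$ fraction of the positions and a $1/T$ fraction of the stages. We account for both with a single weight, roughly $p_i + k/T$, and split the applicants by weight into $M = O_\eps(\log T)$ classes. A policy that goes through each class in a fixed order only has to remember one counter per class, but these counters have $T^{O(M)}$ joint values. We therefore let them advance only in batches of weight about $\eps^2 k/M$. The counters then sum to $O_\eps(M)$, and so have just $2^{O_\eps(M)} = T^{O_\eps(1)}$ joint values.

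\paragraph{Why batching is harmless.}
When a policy asks for the first member of a batch, we can approach the whole batch and record the responses for later. The only wasted offers are those whose responses are never read. They amount to less than one batch per class, however many batches were opened, so their total weight is at most $\eps^2 k$. A small reserve of positions and stages absorbs them.

\subsection{Related work} \label{subsec:related}

\paragraph{Block-adaptive policies.}
Processing items in blocks to limit adaptivity is an idea of \citet*{BGK11}, developed further by \citet{LY13}, \citet{FLX18}, and \citet{SS21}. There, the blocks are extracted from an unknown optimal tree and must be searched for, whereas our batches are read directly from the input. Separate algorithms for small and large $k$ also appear in approximation schemes for posted pricing \citep{CEGMM10} and for Pandora's problem \citep{BHL26}.

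\paragraph{Borrowed ideas.}
Geometric probability classes, a sorted order within each class, and dynamic programming over class counters all come from the quasi-polynomial scheme of \citet[Section~3]{SS26}. Our algorithm can be viewed as a coarsening of that scheme. The fact that $O(\log T)$ counters with sum $O(\log T)$ have polynomially many joint values is a familiar device; see \citet{CK05} and \citet[Section~5.2]{SS26}. Answering a probe with a private coin toss is standard in stochastic probing \citep[e.g.,][]{GN13}. Truncating a policy once it has spent too much probability mass, and bounding the lost continuation by $\opt$, follows \citet[Section~2]{FLX18}. No result of these papers is used in our proofs.

\section{Technical Background} \label{sec:background}

This section records two basic facts about policies. We let $r_i = p_iv_i$, and for any quantity $x_i$ indexed by applicants, we write $x(S) = \sum_{i \in S} x_i$.

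\paragraph{Accounting by offers.}
Let $S$ be the random set of applicants approached by a policy. The event $\{i \in S\}$ is determined by the policy's coins and the responses of the other applicants, so it is independent of $X_i$. Hence, $i$ is hired with probability $p_i \cdot \Pr[i \in S]$. Summing over $i$, with and without the factor $v_i$, gives the following.

\begin{observation} \label{obs:accounting}
If $S$ is the set approached by a $(k,T)$-policy $\cH$, then $\cR(\cH) = \ex{r(S)}$ and $\ex{p(S)} \leq k$.
\end{observation}

\paragraph{Reserving positions and stages.}
Giving up a fraction of either resource costs at most the same fraction of the reward. The one-paragraph proof appears in Appendix~\ref{app:reserve}.

\begin{lemma} \label{lem:reserve}
For all $\kappa \in [k]$ and $\tau \in [T]$, we have $\opt(\kappa,\tau) \geq \frac{\kappa}{k} \cdot \frac{\tau}{T} \cdot \opt$.
\end{lemma}

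\section{Approximation Scheme via Batch Policies} \label{sec:algorithm}

From here on, we assume that $1/\eps \geq 10$ is an integer and aim for a reward of $(1-10\eps) \cdot \opt$. Theorem~\ref{thm:main} follows by running the algorithm with $1/\lceil 10/\eps \rceil$ in place of $\eps$.

\paragraph{Outline.}
Section~\ref{subsec:partition} defines the classes and batches. Section~\ref{subsec:batch} defines batch policies and states that they are near-optimal, and Section~\ref{subsec:dp} computes the best one.

\subsection{Partitioning applicants} \label{subsec:partition}

\paragraph{Weights.}
The \emph{weight} $w_i$ of applicant $i$ is $p_i + k/T$, rounded up to the nearest number of the form $(1+\eps^2)^m \cdot k/T$ with $m \geq 0$ an integer. Thus,
\begin{equation} \label{eq:weights}
p_i + k/T ~\leq~ w_i ~\leq~ (1+\eps^2) \cdot (p_i + k/T) \ .
\end{equation}
By Observation~\ref{obs:accounting} and since $|S| \leq T$, the set $S$ approached by any $(k,T)$-policy satisfies
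\begin{equation} \label{eq:total_weight}
\ex{w(S)} ~\leq~ (1+\eps^2) \cdot 2k ~\leq~ 3k \ .
\end{equation}

\paragraph{Classes.}
Applicants of equal weight form a \emph{class}. Since $p_i + k/T \in [k/T, 2]$, the number of nonempty classes is $M = O(\eps^{-2}\log(2T/k))$. If $i$ and $j$ share a class, then~\eqref{eq:weights} gives
\begin{equation} \label{eq:close}
p_j - p_i ~\leq~ w_i - (p_i + k/T) ~\leq~ \eps^2 w_i \ .
\end{equation}

\paragraph{Batches.}
We sort each class by non-increasing $r_i$, breaking ties arbitrarily. Let $\beta = \eps^2 k/M$. A class whose members have weight $\omega$ is cut into \emph{batches} of $\lceil \beta/\omega \rceil$ consecutive applicants, except that its final batch may be shorter. Two properties are immediate:
\begin{enumerate}
\item[(B1)] Every batch other than the final one of its class has total weight at least $\beta$.
\item[(B2)] Every proper subset of a batch has total weight at most $\beta$.
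\end{enumerate}

\subsection{Batch policies} \label{subsec:batch}

A \emph{batch policy} is a $(k,T)$-policy that repeatedly picks a class and \emph{opens} its first unopened batch. This means approaching the members of that batch in order, until the batch, the positions, or the stages run out. The policy may stop between batches, and it may open at most
\[ L ~=~ M/\eps^3 + M \]
batches in total. The next result is proved in Section~\ref{sec:analysis}.

\begin{theorem} \label{thm:batch}
There is a batch policy $\cB$ with $\cR(\cB) \geq (1-10\eps) \cdot \opt$.
\end{theorem}

\subsection{Computing an optimal batch policy} \label{subsec:dp}

\paragraph{State space.}
The state of a batch policy is a pair $(\kappa,S)$, where $\kappa$ is the number of open positions and $S$ is the set approached so far. This set is determined by the applicant approached last, if any, and by the number of batches opened in each class. The latter are $M$ non-negative integers with sum at most $L$. Hence, the number of reachable states is at most
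\[ (k+1)\, n \binom{L+M}{M} ~\leq~ (k+1)\, n \left( e \cdot (\eps^{-3}+2) \right)^M ~=~ n^{O(1)} \cdot (2T/k)^{O(\eps^{-2}\log(1/\eps))} \ . \]

\paragraph{Recursive equations.}
Let $N(S)$ be the set of applicants that a batch policy may approach next. If a batch is in progress, $N(S)$ consists of its next member. Otherwise, it consists of the first remaining applicant of each unexhausted class, unless $L$ batches have been opened, in which case it is empty. The maximum expected reward that a batch policy, randomized or not, can collect from state $(\kappa,S)$ satisfies
\[ F(\kappa,S) ~=~ \max_{i \in N(S)} \Big\{ p_i \cdot \big( v_i + F(\kappa-1, S \cup \{i\}) \big) + (1-p_i) \cdot F(\kappa, S \cup \{i\}) \Big\} \ , \]
with $F(\kappa,S) = 0$ when $\kappa = 0$, $|S| = T$, or $N(S) = \emptyset$.

\paragraph{Performance guarantee.}
We evaluate $F$ on all reachable states, in decreasing order of $|S|$, and store a maximizer for each. For rational input, these values have polynomial bit length, since the product of all input denominators is a common denominator. The stored maximizers form a deterministic policy with expected reward $F(k,\emptyset)$, which is at least $(1-10\eps) \cdot \opt$ by Theorem~\ref{thm:batch}. If stopping early is not allowed, we append arbitrary offers, which cannot lower the reward. This proves Theorem~\ref{thm:main}.

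\section{Near-Optimality of Batch Policies} \label{sec:analysis}

It remains to prove Theorem~\ref{thm:batch}. Let $a = \lfloor \eps k \rfloor$ and $b = \lfloor \eps T \rfloor$, either of which may be zero, and let $\cG$ be a deterministic optimal $(k-2a,T-b)$-policy. By Lemma~\ref{lem:reserve},
\begin{equation} \label{eq:guide}
\cR(\cG) ~\geq~ (1-2\eps)(1-\eps) \cdot \opt ~\geq~ (1-3\eps) \cdot \opt \ .
\end{equation}

\paragraph{Outline.}
Section~\ref{subsec:step1} spends $a$ of the reserved positions to turn $\cG$ into an \emph{ordered} policy, meaning one that always approaches the first remaining applicant of some class. Section~\ref{subsec:step2} spends the other $a$ positions and the $b$ reserved stages to turn this ordered policy into a batch policy. Both constructions serve only the analysis; the algorithm never carries them out.

\subsection{Step 1: Ordering each class} \label{subsec:step1}

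\begin{lemma} \label{lem:ordered}
There is an ordered $(k-a,T-b)$-policy $\cQ$ with $\cR(\cQ) \geq (1-9\eps) \cdot \opt$, such that whenever $\cQ$ makes an offer, the applicants it approached earlier have total weight at most $k/\eps$.
\end{lemma}

\begin{proof}
The policy $\cQ$ simulates $\cG$. When $\cG$ asks for applicant $i$, the policy $\cQ$ instead approaches the first remaining applicant $j$ in the class of $i$. Such an applicant exists, because $\cG$ never asks for anyone twice. It then draws a number $U$ uniformly from $[0,p_j]$ if $j$ accepts, and uniformly from $(p_j,1]$ otherwise, and tells $\cG$ that $i$ accepted if and only if $U \leq p_i$.

Conditional on all earlier stages, $U$ is uniform on $[0,1]$. Therefore, the answers given to $\cG$ are distributed exactly like true responses. Call a hire \emph{unreported} if $\cG$ is told of a rejection in that stage, that is, if $p_i < U \leq p_j$. By~\eqref{eq:close}, this has conditional probability at most $\eps^2 w_i = \eps^2 w_j$. Along the way, $\cQ$ maintains the counter
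\[ Z ~=~ (\text{number of unreported hires}) + \eps^2 \cdot (\text{total weight approached}) \ . \]
It \emph{aborts} as soon as $Z > \eps k$, and otherwise stops when $\cG$ does.

\medskip\noindent\emph{Feasibility.}
Like $\cG$, the policy $\cQ$ makes at most $T-b$ offers. Just before each of them, $Z \leq \eps k$. The weight approached so far is thus at most $k/\eps$, and there are at most $a$ unreported hires. Since $\cG$ is still running, it has been told of fewer than $k-2a$ acceptances. Hence, $\cQ$ has hired fewer than $k-a$ applicants, as required.

\medskip\noindent\emph{Probability of aborting.}
Let $S$ be the set approached by $\cQ$. Conditional on the past, an offer to $j$ increases $Z$ by at most $2\eps^2 w_j$ in expectation. By~\eqref{eq:total_weight}, the final value of $Z$ has expectation at most $2\eps^2 \cdot \ex{w(S)} \leq 6\eps^2 k$. By Markov's inequality, $\cQ$ aborts with probability at most $6\eps$.

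\medskip\noindent\emph{Expected reward.}
Let $S'$ be the set of applicants that $\cG$ asked for in the stages where $\cQ$ made its offers. The sets $S$ and $S'$ have equally many members in each class, and $S$ takes those with the largest $r_i$. So $r(S) \geq r(S')$ in every realization.

If $\cQ$ aborts, let $\cG$ finish its run against fresh independent responses. Conditional on the history up to the abort, this continuation is itself a $(k,T)$-policy, so by Observation~\ref{obs:accounting} the expected sum of $r_i$ over its requests is at most $\opt$. Applying the same observation to the complete run of $\cG$, and then to $\cQ$, we get
\[ \cR(\cG) ~\leq~ \ex{r(S')} + 6\eps \cdot \opt ~\leq~ \ex{r(S)} + 6\eps \cdot \opt ~=~ \cR(\cQ) + 6\eps \cdot \opt \ . \]
Together with~\eqref{eq:guide}, this proves the lemma.
\end{proof}

\subsection{Step 2: Completing the batches} \label{subsec:step2}

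\begin{proof}[Proof of Theorem~\ref{thm:batch}]
The policy $\cB$ simulates the policy $\cQ$ of Lemma~\ref{lem:ordered}, keeping a record of all responses it has seen. When $\cQ$ asks for an applicant whose response is on record, $\cB$ passes that response on. Otherwise, since $\cQ$ is ordered, this applicant heads the first unopened batch of her class. In this case, $\cB$ opens the batch and then passes her response on. It stops when $\cQ$ does, or as soon as it has hired $k$ applicants.

Let $S$ be the set that $\cQ$ would approach if it ran on its own, with the same coins and the same responses. Let $\bar{S}$ be the union of the batches that meet $S$, and let $D = \bar{S} \setminus S$. Then $\cB$ approaches only members of $\bar{S}$, and it approaches all of them unless it first makes $k$ hires. Since $S$ consists of a prefix of each class, the members of $D$ in any one class form a proper subset of a single batch. By~\eqref{eq:weights} and (B2),
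\begin{equation} \label{eq:waste}
p(D) + |D| \cdot k/T ~\leq~ w(D) ~\leq~ M\beta ~=~ \eps^2 k \ .
\end{equation}

\medskip\noindent\emph{Feasibility.}
By~\eqref{eq:waste}, the integer $|D|$ is at most $\eps^2 T$, and hence at most $b$. As $|S| \leq T-b$, the policy $\cB$ makes at most $T$ offers. Next, among the batches that meet $S$, set aside the last one in each class. Each of the others has weight at least $\beta$, by (B1), and $\cQ$ approaches all of its members before making its final offer. By Lemma~\ref{lem:ordered}, there are at most $k/(\eps\beta) = M/\eps^3$ of these. Thus, $\cB$ opens at most $M/\eps^3 + M = L$ batches, and is a batch policy.

\medskip\noindent\emph{Expected reward.}
Condition on the entire run of $\cQ$, namely its coins, the set $S$, and the responses $(X_i)_{i \in S}$. This fixes both $D$ and the reward of $\cQ$, and reveals nothing about responses outside $S$. The number $X(D)$ of accepting applicants in $D$ therefore has conditional expectation $p(D) \leq \eps^2 k$, by~\eqref{eq:waste}. By Markov's inequality, with conditional probability at least $1-\eps$ we have $X(D) \leq \eps k$, and so $X(D) \leq a$. In this event,
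\[ X(\bar{S}) ~=~ X(S) + X(D) ~\leq~ (k-a) + a ~=~ k \ . \]
Then $\cB$ has a position for every accepting applicant in $\bar{S}$, so it hires all of them, including everyone hired by $\cQ$. Since values are non-negative, averaging over the runs of $\cQ$ gives
\[ \cR(\cB) ~\geq~ (1-\eps) \cdot \cR(\cQ) ~\geq~ (1-10\eps) \cdot \opt \ . \qedhere \]
\end{proof}

\appendix

\section{Additional Proofs from Section~\ref{sec:background}}

\subsection{Proof of Lemma~\ref{lem:reserve}} \label{app:reserve}

Draw independent, uniformly random subsets $I \subseteq [T]$ and $J \subseteq [k]$ of sizes $\tau$ and $\kappa$, and simulate a deterministic optimal $(k,T)$-policy $\cH^*$. Suppose that $\cH^*$ asks for applicant $i$ in its stage $t$, having $k_t$ open positions by its own count. If $t \in I$ and $k_t \in J$, we approach $i$ and pass her response on. Otherwise, we answer with a private coin that shows acceptance with probability $p_i$. This is a $(\kappa,\tau)$-policy: it makes at most $|I| = \tau$ real offers, and at the time of each one, the earlier real hires correspond to distinct elements of $J \setminus \{k_t\}$, because every acceptance lowers the count of $\cH^*$. For every fixed $(I,J)$, the answers given to $\cH^*$ are distributed like true responses. The run of $\cH^*$ therefore has its usual distribution and is independent of $(I,J)$. Conditional on this run, each request becomes a real offer with probability $\frac{\kappa}{k} \cdot \frac{\tau}{T}$. By Observation~\ref{obs:accounting}, applied to both policies, the expected reward is $\frac{\kappa}{k} \cdot \frac{\tau}{T} \cdot \opt$. \qed

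\end{document}
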